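\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}

\title[A short construction of the Gibbs measure for DNLS]{A short construction of the Gibbs measure for the periodic derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Thomann and Tzvetkov on the Gibbs measure of the derivative Schr\"odinger equation on the circle, with an explicit condition on the mass. The quartic part of the energy is a sum of two terms, one linear in the imaginary part of the field and the other linear in its real part. Each term is therefore conditionally Gaussian, and neither Wiener chaos estimates nor dyadic decompositions are needed.
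\end{abstract}

\keywords{Derivative nonlinear Schr\"odinger equation, Gibbs measure, Gaussian conditioning}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$, with the normalised integral $\int_\T=\frac1{2\pi}\int_0^{2\pi}$. This note concerns the Gibbs measure of the equation
\begin{equation}\label{DNLS}
i\p_t u+\p_x^2u=i\p_x\big(|u|^2u\big),\qquad (t,x)\in\R\times\T .
\end{equation}
Smooth solutions of \eqref{DNLS} preserve the norm $\|u\|_{L^2(\T)}$ and the energy
\[
H(u)=\int_\T|\p_xu|^2\,\dd x-\frac34\im\int_\T\ov u^2\,\p_x(u^2)\,\dd x+\frac12\int_\T|u|^6\,\dd x .
\]
One wishes to give a meaning to $\e^{-H(u)-\|u\|_{L^2}^2}\,\dd u$ on a small ball of $L^2(\T)$. The quadratic terms define a Gaussian measure, and the others should define a density with respect to it. The obstacle is the quartic term: it has no sign, and it contains a derivative, while a typical $u$ does not even belong to $H^{1/2}(\T)$.

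\subsection{Definition of the measure}

Let $(g_n)_{n\in\Z}$ be independent standard complex Gaussians, so that the real and imaginary parts of $g_n$ are independent, centred and of variance $\frac12$. Fix $\sigma<\frac12$, put $\jb n=\sqrt{1+n^2}$, and let $\mu$ be the law on $H^\sigma(\T)$ of
\begin{equation}\label{series}
u(x)=\sum_{n\in\Z}\frac{g_n}{\jb n}\,\e^{inx}.
\end{equation}
We call $\Pi_N$ the orthogonal projector on the frequencies $|n|\le N$, and we set
\[
u_N=\Pi_Nu,\qquad f_N(u)=\im\int_\T\ov{u_N}^{\,2}\,\p_x(u_N^2)\,\dd x .
\]
Given $\kappa>0$, take a continuous cut-off $\chi:\R\to[0,1]$ supported in $[-\kappa,\kappa]$ and equal to $1$ on $[-\frac\kappa2,\frac\kappa2]$. The truncated densities are
\begin{equation}\label{GN}
G_N(u)=\chi\big(\|u_N\|_{L^2(\T)}\big)\exp\Big(\frac34f_N(u)-\frac12\int_\T|u_N|^6\,\dd x\Big).
\end{equation}

\subsection{The main result}

We prove \cite[Theorem 1.1]{TT} in the following form.

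\begin{theo}\label{thm}
For every $\kappa>0$, the sequence $(G_N)$ has a limit $G$ in $\mu$-measure. If moreover $1\le p<\infty$ and
\begin{equation}\label{mass}
\kappa<\frac1{4\sqrt p},
\end{equation}
then $G\in L^p(\dd\mu)$ and $\|G_N-G\|_{L^p(\dd\mu)}\to0$ as $N\to\infty$.
\end{theo}

The Gibbs measure of \eqref{DNLS} is then $\dd\rho=G\,\dd\mu$.

\begin{rema}
The statement in \cite{TT} asks for $\kappa\le\kappa_p$, with an unspecified $\kappa_p>0$. By \eqref{mass} one may take $\kappa_p=1/(5\sqrt p)$. We have not tried to optimise this constant.
\end{rema}

Thomann and Tzvetkov \cite{TT}, building on the treatment of the Benjamin--Ono equation in \cite{Tz}, expand $f_N$ as a quartic Gaussian series. They combine a rate of convergence for this series with Wiener chaos estimates and a large deviation bound for $\|\p_x(u_N^2)\|_{L^\infty}$. Brereton \cite{Br} pointed out that the exponent in \cite[Proposition 3.1]{TT} is incorrect, and he reports that Tzvetkov then repaired the argument. In \cite[Sections 3 and 4]{Br} he obtains the rate $N^{-1/2}$ and proves the integrability of the density, in a more general setting, by Wiener chaos estimates and dyadic decompositions. For applications of such measures to the dynamics of \eqref{DNLS}, see \cite{NORS,BTT}.

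The proof below needs no rate of convergence, and it never expands $f_N$ in Fourier series. Its starting point is that, if $u_N=a_N+ib_N$ with $a_N,b_N$ real, then
\[
\frac34f_N(u)=2\int_\T a_N^3\,\p_xb_N\,\dd x-2\int_\T b_N^3\,\p_xa_N\,\dd x .
\]
Under $\mu$ the fields $a_N$ and $b_N$ are independent. Given $a_N$, the first integral is thus a centred Gaussian of variance at most $\frac12\int_\T a_N^6$, and the second integral is symmetric to it. This one observation gives the convergence of $f_N$, and it reduces the integrability of $G_N$ to that of $\exp(q\int_\T a_N^6)$ at small mass.

The latter property is classical. It originates with Lebowitz, Rose and Speer \cite{LRS} and Bourgain \cite{Bo}, and the sharp threshold was established by Oh, Sosoe and Tolomeo \cite{OST}. We prove what we need of it in Proposition \ref{prop.six}. From \cite{Bo} we borrow the idea of controlling the low frequencies by the mass, up to a frequency which depends on the size of the deviation. Jensen's inequality with the weight $a_N^2\,\dd x$ lets us do this at a single point $x$, so that one cut in frequency is enough.

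Conditioning on one coordinate is a well-known way of studying L\'evy's stochastic area, and Jensen's inequality is a standard way of checking Novikov's condition. For \eqref{DNLS}, a related conditioning appears in the work of Nahmod, Rey-Bellet, Sheffield and Staffilani \cite{NRSS} on the gauge transformation. They condition a Brownian bridge on its modulus, but they rely on \cite{TT} for integrability. None of the results quoted above is used in our proof.

\subsection{Notations and plan of the paper}

The symbol $\E$ denotes integration with respect to $\mu$, and we regard $g_n=\jb n\widehat u(n)$ as a function of $u$. We write $L^q$ for $L^q(\T)$, and $L^q(\dd\mu\,\dd x)$ for the Lebesgue spaces of $H^\sigma(\T)\times\T$. Throughout, $u=a+ib$ with $a,b$ real. Since $\Pi_N$ commutes with complex conjugation, the real and imaginary parts of $u_N$ are $a_N=\Pi_Na$ and $b_N=\Pi_Nb$, for all $N\ge0$.

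Section \ref{S2} records the Gaussian facts that we use. We prove that $f_N$ converges in Section \ref{S3}. In Section \ref{S4} we bound $G_N$ in $L^p(\dd\mu)$ and conclude.

\section{Preliminaries: the real and imaginary parts of the field}\label{S2}

If $X$ is a centred real Gaussian of variance at most $s$, then for $t\in\R$ and $\lambda>0$
\begin{equation}\label{gauss}
\E\big[\e^{tX}\big]\le\e^{st^2/2},\qquad \mu\big(|X|>\lambda\big)\le2\,\e^{-\lambda^2/(2s)} .
\end{equation}

\begin{lemm}\label{lem.gauss}
Under $\mu$, the following properties hold.
\begin{enumerate}
\item[(i)] The sequences $(a_N)_{N\ge0}$ and $(b_N)_{N\ge0}$ are independent of each other.
\item[(ii)] For a fixed real $v\in L^2$, the variable $\int_\T v\,\p_xb_N\,\dd x$ is a centred Gaussian of variance at most $\frac12\|v\|_{L^2}^2$.
\item[(iii)] For $x\in\T$ and $N\ge K\ge0$, the variables $a_N(x)-a_K(x)$ and $b_N(x)-b_K(x)$ are centred Gaussians of variance at most $\frac2{2K+1}$.
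\end{enumerate}
\end{lemm}

\begin{proof}
The variables $a_N(x)$, $b_M(y)$ are centred and jointly Gaussian. As $\E[g_ng_m]=0$ and $\E[\ov{g_n}g_m]=\delta_{nm}$,
\[
2\,\E\big[a_N(x)b_M(y)\big]=\im\E\big[\big(u_N(x)+\ov{u_N(x)}\big)u_M(y)\big]
=\sum_{|n|\le\min(M,N)}\frac{\sin n(y-x)}{\jb n^2}=0 ,
\]
which gives (i). Next, the real and imaginary parts of a finite sum $\sum c_ng_n$ are centred Gaussians of variance $\frac12\sum|c_n|^2$. The variance in (ii) is therefore
\[
\frac12\sum_{|n|\le N}\frac{n^2}{\jb n^2}\,|\widehat v(-n)|^2\le\frac12\|v\|_{L^2}^2,
\]
and the variance in (iii) is
\[
\sum_{K<n\le N}\frac1{1+n^2}\le\sum_{n>K}\Big(\frac1{n-\frac12}-\frac1{n+\frac12}\Big)=\frac2{2K+1}.\qedhere
\]
\end{proof}

A centred Gaussian of variance $s$ has sixth moment $15s^3$. Hence (iii) shows that $(a_N)$ and $(b_N)$ are Cauchy sequences in $L^6(\dd\mu\,\dd x)$. Their limits are $a$ and $b$, because \eqref{series} converges in $L^2(\dd\mu\,\dd x)$. Thus
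\begin{equation}\label{L6}
u_N\longrightarrow u\quad\text{in }L^6(\dd\mu\,\dd x).
\end{equation}

\section{\texorpdfstring{Convergence of the sequence $(f_N)_{N\ge1}$}{Convergence of the sequence fN}}\label{S3}

Our aim in this section is to define the quartic term of the energy $\mu$-almost everywhere.

\begin{prop}\label{prop.conv}
The sequence $(f_N)$ has a limit $f$ in $L^2(\dd\mu)$.
\end{prop}

We begin with the identity announced in the introduction. Set
\[
J_N(u)=\int_\T a_N^3\,\p_xb_N\,\dd x .
\]
Multiplication by $i$ preserves $\mu$ and changes $(a,b)$ into $(-b,a)$. In particular $J_N(iu)=-\int_\T b_N^3\,\p_xa_N\,\dd x$.

\begin{lemm}\label{lem.id}
For all $u$ and $N$, we have $\frac34f_N(u)=2J_N(u)+2J_N(iu)$.
\end{lemm}

\begin{proof}
For a smooth function $w=\alpha+i\beta$ on $\T$, with $\alpha,\beta$ real,
\begin{align*}
\im\big(\ov w^2(w^2)'\big)&=2(\alpha^2+\beta^2)(\alpha\beta'-\beta\alpha')\\
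&=\frac83\big(\alpha^3\beta'-\beta^3\alpha'\big)-\frac23\big(\alpha^3\beta-\alpha\beta^3\big)' .
\end{align*}
Take $w=u_N$ and integrate over $\T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.conv}]
By Lemma \ref{lem.id} and the invariance of $\mu$ under $u\mapsto iu$, it is enough to show that $(J_N)$ is a Cauchy sequence in $L^2(\dd\mu)$. Let $M\ge N$. Since $\p_xb_N=\Pi_N\p_xb_M$ and $\Pi_N$ is self-adjoint,
\[
J_M-J_N=\int_\T\big(a_M^3-\Pi_N(a_N^3)\big)\,\p_xb_M\,\dd x .
\]
We condition on $a_M$, which determines $a_N$. Parts (i) and (ii) of Lemma \ref{lem.gauss} give
\begin{align*}
\|J_M-J_N\|_{L^2(\dd\mu)}&\le\|a_M^3-\Pi_N(a_N^3)\|\\
&\le\|a_M^3-a^3\|+\|a^3-\Pi_N(a^3)\|+\|a^3-a_N^3\| ,
\end{align*}
where $\|\cdot\|$ is the norm of $L^2(\dd\mu\,\dd x)$. By \eqref{L6} and H\"older's inequality, $a^3$ belongs to this space, and the first and third terms tend to $0$ as $N\to\infty$. The second term tends to $0$ by dominated convergence.
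\end{proof}

By \eqref{L6} and Proposition \ref{prop.conv}, the triple $\big(\|u_N\|_{L^2},\|u_N\|_{L^6},f_N(u)\big)$ converges in $\mu$-measure. Since $G_N$ is a fixed continuous function of this triple, for every $\kappa>0$ we get
\begin{equation}\label{defG}
G_N(u)\longrightarrow G(u):=\chi\big(\|u\|_{L^2}\big)\exp\Big(\frac34f(u)-\frac12\int_\T|u|^6\,\dd x\Big)
\end{equation}
in $\mu$-measure.

\section{Integrability of the density}\label{S4}

Let $A_N=\{u:\|a_N\|_{L^2}\le\kappa\}$. The next statement controls the conditional variance of $J_N$ on this set.

\begin{prop}\label{prop.six}
If $q>0$ and $q\kappa^4<\frac1{64}$, then
\[
\sup_{N}\ \E\Big[\one_{A_N}\exp\Big(q\int_\T a_N^6\,\dd x\Big)\Big]<\infty .
\]
\end{prop}

\begin{proof}
$\bullet$ We first show that, for all $N$, all $x\in\T$ and all $\lambda>0$,
\begin{equation}\label{tail}
\mu\big(u\in A_N:\ |a_N(x)|>\lambda\big)\le2\exp\Big(\frac{\lambda^2}8-\frac{\lambda^4}{64\kappa^2}\Big).
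\end{equation}
If $\lambda<2\kappa$, the right hand side exceeds $1$. Otherwise, let $K\ge0$ be the largest integer such that $2K+1\le\lambda^2/(4\kappa^2)$. On $A_N$, the Cauchy--Schwarz inequality for the Fourier coefficients gives
\[
|\Pi_Ka_N(x)|\le\sqrt{2K+1}\,\kappa\le\frac\lambda2 .
\]
On the event in \eqref{tail} we thus have $|a_N(x)-\Pi_Ka_N(x)|>\lambda/2$. This is impossible if $K\ge N$. If $K<N$, then $\Pi_Ka_N=a_K$, so by Lemma \ref{lem.gauss}\,(iii) and \eqref{gauss} the event has measure at most $2\exp\big(-(2K+1)\lambda^2/16\big)$. As $2K+1>\lambda^2/(4\kappa^2)-2$, we obtain \eqref{tail}.

\smallskip
\noindent$\bullet$ We now pass from one point to the integral. For $u\in A_N$, the measure $\kappa^{-2}a_N^2\,\dd x$ on $\T$ has mass at most $1$. Make it a probability measure by putting the missing mass on an additional point, and extend the function $q\kappa^2a_N^4$ by $0$ at that point. Jensen's inequality then yields
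\[
\exp\Big(q\int_\T a_N^6\,\dd x\Big)\le1+\int_\T\Phi\big(|a_N(x)|\big)\,\dd x,
\qquad \Phi(\lambda)=\frac{\lambda^2}{\kappa^2}\,\e^{q\kappa^2\lambda^4}.
\]
By Fubini's theorem, it remains to bound $\E\big[\one_{A_N}\Phi(|a_N(x)|)\big]$ uniformly in $N$ and $x$. Using \eqref{tail},
\begin{align*}
\E\big[\one_{A_N}\Phi(|a_N(x)|)\big]
&=\int_0^\infty\Phi'(\lambda)\,\mu\big(u\in A_N:\ |a_N(x)|>\lambda\big)\,\dd\lambda\\
&\le2\int_0^\infty\Big(\frac{2\lambda}{\kappa^2}+4q\lambda^5\Big)
\exp\Big(\frac{\lambda^2}8-\Big(\frac1{64}-q\kappa^4\Big)\frac{\lambda^4}{\kappa^2}\Big)\,\dd\lambda .
\end{align*}
The last integral is finite and depends only on $q$ and $\kappa$.
\end{proof}

\begin{prop}\label{prop.lp}
If $1\le p<\infty$ and $\kappa<1/(4\sqrt p)$, then $\sup_N\E[G_N^p]<\infty$.
\end{prop}

\begin{proof}
Put $W_N=\one_{A_N}\e^{2pJ_N}$. If $G_N(u)\ne0$, then $\|u_N\|_{L^2}\le\kappa$, so both $u$ and $iu$ lie in $A_N$. Dropping the sextic term in \eqref{GN} and using Lemma \ref{lem.id}, we find
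\[
G_N(u)^p\le W_N(u)\,W_N(iu).
\]
The two factors have the same law, so $\E[G_N^p]\le\E[W_N^2]$ by the Cauchy--Schwarz inequality. Now condition on $a_N$. This fixes $\one_{A_N}$, and by Lemma \ref{lem.gauss}\,(i), (ii) it makes $J_N$ a centred Gaussian of variance at most $\frac12\int_\T a_N^6\,\dd x$. Hence \eqref{gauss}, with $t=4p$, gives
\[
\E[G_N^p]\le\E\big[\one_{A_N}\e^{4pJ_N}\big]\le\E\Big[\one_{A_N}\exp\Big(4p^2\int_\T a_N^6\,\dd x\Big)\Big].
\]
Our assumption says that $4p^2\kappa^4<\frac1{64}$, so Proposition \ref{prop.six} applies with $q=4p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The convergence in measure is \eqref{defG}. Assume \eqref{mass}, and choose $r>p$ with $\kappa<1/(4\sqrt r)$. By Proposition \ref{prop.lp}, the sequence $(G_N)$ is bounded in $L^r(\dd\mu)$, so $(G_N^p)$ is uniformly integrable. Together with the convergence in measure, this implies that $G\in L^p(\dd\mu)$ and that $G_N\to G$ in $L^p(\dd\mu)$, by Vitali's convergence theorem.
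\end{proof}

\begin{rema}
As observed in \cite{TT}, the measure $\rho$ is not zero. Indeed, by \eqref{defG}, $G>0$ almost everywhere on $\{\|u\|_{L^2}\le\kappa/2\}$. This set contains the intersection of the independent events $\{\|u_N\|_{L^2}\le\kappa/4\}$ and $\{\|u-u_N\|_{L^2}\le\kappa/4\}$. The first has positive measure for every $N$, and the second has positive measure for large $N$ by \eqref{L6}.
\end{rema}

\end{document}
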